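\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}^N_+}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the half-space formulas for positive powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Abatangelo, Dipierro, Fall, Jarohs, and Salda\~na that solve the nonhomogeneous Dirichlet problem for $\Ds$, $s>0$, in the half-space by explicit kernels. After a Fourier transform along the boundary, the operator splits into two one-sided fractional derivatives. This splitting gives both the equation and uniqueness, and the boundary conditions follow from Taylor's formula. We use no Kelvin transform, no result on balls, and no combinatorial identity. We also correct the boundary estimate in one endpoint case, where a logarithm is necessary.
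\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem for $\Ds$, of any order $s>0$, in $\Rp:=\{x=(x_1,x')\in\R^N: x_1>0\}$. Abatangelo, Dipierro, Fall, Jarohs, and Salda\~na \cite{ADFJS} solved it by means of three types of explicit kernels. Our aim is to prove their theorems by a direct argument.

Throughout, $N\geq1$ and $s=m+\sigma$ with $m\in\N_0$ and $\sigma\in(0,1]$. For $\sigma=1$ the operator is the iterated Laplacian. For $\sigma<1$ it is
\begin{equation}\label{def}
\Ds u(x):=c\int_{\R^N}\frac{\delta u(x,y)}{|y|^{N+2s}}\,dy,\qquad
\delta u(x,y):=\sum_{|k|\le m+1}(-1)^k\binom{2m+2}{m+1-k}u(x+ky),
\end{equation}
where $c>0$ is fixed by the requirement $\Ds e^{ix\cdot\zeta}=|\zeta|^{2s}e^{ix\cdot\zeta}$. One prescribes $\Ds u$ in $\Rp$, the values of $u$ outside $\Rp$, and the traces
\[
D^{k+\sigma-1}u(x'):=\frac1{k!}\lim_{x_1\to0^+}\partial_1^k\big[x_1^{1-\sigma}u(x_1,x')\big],\qquad k=0,\dots,m.
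\]
The three theorems below correspond to Theorems 1.1--1.3 of \cite{ADFJS}. Put $a_N:=\Gamma(\frac N2)\pi^{-N/2}$.

Exterior data are handled by the \emph{nonlocal Poisson kernel}
\[
\Gamma_s(x,y):=a_N\frac{\sin\pi s}{\pi}\,\frac{(x_1)_+^s}{(-y_1)^s|x-y|^N},\qquad y_1<0 .
\]

\begin{thm}\label{thm:P}
Suppose that $s\notin\N$ and that $g\in L^1(\R^N)$ has compact support in $\{x_1<0\}$. Set $u:=g+\int\Gamma_s(\cdot,y)g(y)\,dy$. Then $u\in C^\infty(\Rp)\cap\cL^1_s$ and $u-g\in C^s_0(\Rp)$, and $u$ is the only solution of $\Ds u=0$ in $\Rp$, $u=g$ in $\R^N\setminus\Rp$, for which
\begin{equation}\label{decay}
|u(x)|\le C\frac{x_1^s}{1+|x|^N}\qquad\text{in }\Rp
\end{equation}
with some $C>0$. If $g\geq0$ and $g\neq0$, then also $(-1)^mu(x)\geq C^{-1}x_1^s/(1+|x|^N)$ in $\Rp$.
\end{thm}

Right-hand sides are handled by the \emph{Green function}
\[
G_s(x,y):=\frac{a_N}{4^s\Gamma(s)^2}|x-y|^{2s-N}\int_0^{4(x_1)_+(y_1)_+/|x-y|^2}\frac{v^{s-1}}{(1+v)^{N/2}}\,dv,\qquad x\neq y.
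\]

\begin{thm}\label{thm:G}
Suppose that $\beta>0$, $2s+\beta\notin\N$, and $f\in C^\beta_c(\Rp)$. Then $u:=\int G_s(\cdot,y)f(y)\,dy$ lies in $C^{2s+\beta}(\Rp)$ and is the only solution of $\Ds u=f$ in $\Rp$, $u=0$ in $\R^N\setminus\Rp$, that satisfies \eqref{decay}.
\end{thm}

The main result concerns the \emph{boundary Poisson kernels}, which for $s\in\N$ are due to Edenhofer \cite{E77}. For $k\in\{0,\dots,m\}$, $l:=m-k$, and $y\in\partial\Rp$, they vanish when $x_1\le0$, and for $x_1>0$ they are
\begin{equation}\label{E}
E_{k,s}(x,y):=a_Nx_1^s\frac{(-\partial_{x_1})^l}{l!}\frac1{|x-y|^N}
=\sum_{0\le i\le l/2}\alpha_{l,i}\frac{x_1^{s+l-2i}}{|x-y|^{N+2(l-i)}},
\end{equation}
where $\alpha_{l,i}:=(-1)^i2^{l-2i}\Gamma(\frac N2+l-i)/\big(\pi^{N/2}(l-2i)!\,i!\big)$. Both expressions are the coefficient of $\eps^l$ in $a_Nx_1^s(|x-y|^2-2x_1\eps+\eps^2)^{-N/2}$. Given $\beta\in(0,1]$, let
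\[
\theta(t):=\begin{cases}t\log(2/t)&\text{if $\beta=1$, $m$ is even, and $N\geq2$,}\\ t^\beta&\text{in all other cases.}\end{cases}
\]

\begin{thm}\label{thm:E}
Suppose that $\beta\in(0,1]$ and $h_0,\dots,h_m\in C_c^{m+\beta}(\partial\Rp)$. Then
\[
u:=\sum_{k=0}^m\int_{\partial\Rp}E_{k,s}(\cdot,y)h_k(y)\,dy
\]
lies in $C^\infty(\Rp)\cap\cL^1_s$ and satisfies
\begin{equation}\label{bvp}
\Ds u=0\ \text{ in }\Rp,\qquad u=0\ \text{ in }\R^N\setminus\Rp,\qquad D^{k+\sigma-1}u=h_k\quad(k=0,\dots,m).
\end{equation}
For some $C>0$,
\begin{equation}\label{est}
\begin{aligned}
\Big|\frac1{m!}\partial_1^m\big[x_1^{1-\sigma}u(x)\big]-h_m(x')\Big|&\le C\frac{\theta(x_1)}{1+|x'|^N}&&\text{if }0<x_1<1,\\
|u(x)|&\le C\frac{x_1^s}{1+|x|^N}&&\text{if }x_1\geq1.
\end{aligned}
\end{equation}
No other function of class $C^{2s+\beta}$ in $\Rp$ satisfies \eqref{bvp} and \eqref{est}.
\end{thm}

These statements differ from those in the arXiv version of \cite{ADFJS} in three places. Two are slips of notation: there, the membership in $C^s_0(\Rp)$ is written for $u$ rather than $u-g$, and the factor $1/m!$ in \eqref{est} is omitted. The third is that \eqref{est} is asserted there with $x_1^\beta$ in every case. This is false when $\beta=1$, $m$ is even, and $N\geq2$. Remark \ref{rem:log} shows that the logarithm is then sharp.

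The proofs in \cite{ADFJS} pass to a ball by a point inversion and rely on the existence and uniqueness theory developed there \cite{AJSa,AJSb,DG}. For Theorem \ref{thm:E} they also need the $s$-harmonicity of the powers $(x_1)_+^{k+\sigma-1}$, moment integrals in spherical coordinates, a binomial identity, and two lemmas on H\"older seminorms. We replace all of this by two formulas. Let $t=x_1$, let $\xi$ be the Fourier variable dual to $x'$, and let $\rho=|\xi|$. The first formula is the factorization
\begin{equation}\label{fact}
(\rho^2-\partial_t^2)^s=(\rho-\partial_t)^s(\rho+\partial_t)^s ,
\end{equation}
in which each factor looks in only one direction. The second says that the Fourier transform of $E_{k,s}(\cdot,0)$ in $x'$ is
\begin{equation}\label{key}
t^{k+\sigma-1}\,e^{-t\rho}\sum_{j=0}^{m-k}\frac{(t\rho)^j}{j!}.
\end{equation}
By \eqref{fact}, each term of \eqref{key} solves the equation. The sum is a Taylor polynomial of $e^{t\rho}$, so \eqref{key} equals $t^{k+\sigma-1}(1+O((t\rho)^{m-k+1}))$, and this gives the boundary conditions.

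The tools are classical. Factorizations such as \eqref{fact} are the basis of the Wiener--Hopf method of Vishik and Eskin \cite{Es} and of Grubb's theory of fractional boundary problems \cite{G15}. The model computations for $(1-\Delta)^s$ in \cite[Appendix]{G14} and \cite[Section 1.3]{G22}, carried out in Sobolev-type spaces, are close to our Section \ref{sec:line}. Operators of Riemann--Liouville type in a half-space were studied by Rubin \cite{R}, and the form \eqref{kernels} of the half-line Green function is familiar from fluctuation theory \cite[Chapter VI]{B}. For $s<1$, Byczkowski, Ma{\l}ecki, and Ryznar \cite{BMR} already avoided the Kelvin transform by a tangential Fourier transform. They found the two kernels in \eqref{kernels} by contour integration and Bessel function identities, and the substitution in Section \ref{sec:G} appears in their work. Estimating a Poisson integral through the cancellation of its kernel is standard in Schauder theory, see \cite{ADN}. Our contribution is to combine these ideas into a short proof for all $s>0$, with the pointwise estimates and uniqueness classes of \cite{ADFJS}.

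Section \ref{sec:pre} reduces the equation to the half-line, Section \ref{sec:line} treats the half-line, and Section \ref{sec:ker} proves the theorems. The proof of Theorem \ref{thm:E} uses only Section \ref{sec:pre}, identity \eqref{i}, Proposition \ref{prop:uniq}, and Section \ref{sec:E}.

\subsection{Notation}
For $n\in\N_0$ and $\beta\in(0,1]$, $C^{n+\beta}$ is the class of functions whose derivatives of order $n$ are locally $\beta$-H\"older continuous. A subscript $c$ indicates compact support, and $C_0^s(\Rp)$ consists of the functions in $C^s(\R^N)$ that vanish outside $\Rp$. With $\omega(t):=(1+|t|)^{-1-2s}$ we set
\[
\cL^1_s:=L^1\big(\R^N,(1+|x|)^{-N-2s}dx\big),\qquad \cX:=L^1\big(\R^N,\omega(x_1)\,dx\big)\subset\cL^1_s .
\]
We identify $\partial\Rp$ with $\R^{N-1}$, which for $N=1$ is a point of mass one. A hat denotes the tangential Fourier transform, $\hat u(t,\xi):=\int_{\R^{N-1}}e^{-ix'\cdot\xi}u(t,x')\,dx'$. The classical Poisson kernel satisfies
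\begin{equation}\label{P}
P_t(z):=\frac{a_Nt}{(t^2+|z|^2)^{N/2}},\qquad \hat P_t(\xi)=e^{-t|\xi|}\qquad(t>0).
\end{equation}
The constant $C$ may change from line to line and may depend on $N$, $s$, $\beta$, and the data.

\section{Preliminary results and definitions}\label{sec:pre}

\subsection{Distributional solutions}
A function $u\in\cL^1_s$ is a \emph{distributional solution} of $\Ds u=f$ in $\Rp$ if
\begin{equation}\label{weak}
\int u\,\Ds\varphi\,dx=\int f\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Rp).
\end{equation}
If $f$ is continuous and $u\in\cL^1_s\cap C^{2s+\beta}(\Rp)$ for some $\beta>0$, this is equivalent to the pointwise equation. For $s\in\N$ the equivalence is integration by parts. For $s\notin\N$, restrict the integral \eqref{def} to $|y|>\eps$. The resulting operator $A_\eps$ is convolution with an even measure, so $\int uA_\eps\varphi=\int\varphi A_\eps u$. As $\eps\to0$, the continuous functions $A_\eps u$ converge to $\Ds u$ locally uniformly in $\Rp$, while $|A_\eps\varphi|\le C(1+|x|)^{-N-2s}$. Hence $\int u\Ds\varphi=\int\varphi\Ds u$. We therefore work with \eqref{weak} from now on.

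\subsection{Reduction to the half-line}
Let $\cT$ be the space of smooth functions on $\R$ that vanish near $(-\infty,0]$ and whose derivatives of all orders $\geq0$ are $O(\omega)$. For $\rho\geq0$, let $L_\rho$ be the Fourier multiplier on $\R$ with symbol $(\rho^2+\tau^2)^s$. Writing $\phi\in\cT$ as a Fourier integral, we see that
\begin{equation}\label{wave}
\Ds\big[e^{-ix'\cdot\xi}\phi(x_1)\big]=e^{-ix'\cdot\xi}\,(L_{|\xi|}\phi)(x_1).
\end{equation}

\begin{lemma}\label{lem:red}
Let $u\in\cX$ and $f\in L^1(\Rp)$. Then \eqref{weak} holds if and only if
\begin{equation}\label{weak1}
\int_\R\hat u(t,\xi)\,L_{|\xi|}\phi(t)\,dt=\int_0^\infty\hat f(t,\xi)\,\phi(t)\,dt
\end{equation}
for all $\xi\in\R^{N-1}$ and $\phi\in C_c^\infty(0,\infty)$. In that case \eqref{weak1} holds for all $\phi\in\cT$.
\end{lemma}

\begin{proof}
For smooth $\varphi$ put $\|\varphi\|:=\max_{|\alpha|\le2m+2}\sup_x|\partial^\alpha\varphi(x)|/\omega(x_1)$. We claim that
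\begin{equation}\label{bd}
|\Ds\varphi(x)|\le C\|\varphi\|\,\omega(x_1).
\end{equation}
This is clear for $s\in\N$. Otherwise we estimate the integrand of \eqref{def} in absolute value. For $|y|\le1$, Taylor's formula gives $|\delta\varphi(x,y)|\le C\|\varphi\|\omega(x_1)|y|^{2m+2}$. For $|y|>1$, integration in $y'$ bounds the contribution by $C\|\varphi\|\sum_k\int\omega(x_1+ky_1)\omega(y_1)\,dy_1$. This is at most $C\|\varphi\|\omega(x_1)$, since one of $|x_1+ky_1|$ and $|ky_1|$ is at least $|x_1|/2$.

Assume \eqref{weak}. Let $\varphi=e^{-ix'\cdot\xi}\phi(x_1)$ with $\phi\in\cT$, and let $\chi\in C_c^\infty(\R^N)$ equal $1$ near $0$. The functions $\varphi_n:=\chi(\cdot/n)\varphi$ belong to $C_c^\infty(\Rp)$, the norms $\|\varphi_n\|$ are bounded, and $\Ds\varphi_n\to\Ds\varphi$ pointwise. By \eqref{bd} and dominated convergence, $\varphi$ satisfies the identity in \eqref{weak}. By \eqref{wave}, this identity is \eqref{weak1}.

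Conversely, every $\varphi\in C_c^\infty(\Rp)$ equals $(2\pi)^{1-N}\int\varphi_\xi\,d\xi$, where $\varphi_\xi(x):=e^{-ix'\cdot\xi}\hat\varphi(x_1,-\xi)$. By \eqref{weak1}, each $\varphi_\xi$ satisfies the identity in \eqref{weak}. Since $\|\varphi_\xi\|$ decreases rapidly in $\xi$, estimate \eqref{bd} allows us to integrate these identities in $\xi$.
\end{proof}

\section{One-sided fractional integrals}\label{sec:line}

Fix $\rho\geq0$. Define distributions $Y_a$, $a\in\R$, supported in $[0,\infty)$, by
\[
Y_a(t):=\frac{t_+^{a-1}}{\Gamma(a)}e^{-\rho t}\quad\text{for }a>0,\qquad Y_{a-1}=(\rho+\partial_t)Y_a\quad\text{for all }a .
\]
We use the following textbook facts (see \cite[Section 3.2 and Example 7.1.17]{H}). On $(0,\infty)$ the first formula is valid for every $a$. Moreover, $Y_0$ is the Dirac mass and $Y_a*Y_b=Y_{a+b}$. Finally, the Fourier transform of $Y_a$ is $(\rho+i\tau)^{-a}$ whenever $\rho>0$ or $a\le0$.

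Let $I^a$ be convolution with $Y_a$, and let $I_*^a$ be its transpose, which is convolution with $Y_a(-\,\cdot)$. For $\rho>0$ these operators are Fourier multipliers on the Schwartz space, with symbols $(\rho\pm i\tau)^{-a}$, and \eqref{fact} reads $L_\rho=I_*^{-s}I^{-s}$. Set
\begin{equation}\label{kernels}
\begin{aligned}
G^\rho(t,r)&:=\int_0^\infty Y_s(t-q)Y_s(r-q)\,dq&&\text{for }t,r>0,\\
\Gamma^\rho(t,r)&:=\frac{\sin\pi s}{\pi}\,\frac{t^s}{(-r)^s}\,\frac{e^{-\rho(t-r)}}{t-r}&&\text{for }r<0<t.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:line}
Let $\rho\geq0$, $\phi\in C_c^\infty(0,\infty)$, and $F:=L_\rho\phi$. Then
\begin{align}
\int_0^\infty t^{j+\sigma-1}e^{-\rho t}F(t)\,dt&=0&&\text{for }j=0,\dots,m,\label{i}\\
\int_0^\infty G^\rho(t,r)F(t)\,dt&=\phi(r)&&\text{for }r>0,\label{ii}\\
\int_0^\infty \Gamma^\rho(t,r)F(t)\,dt&=-F(r)&&\text{for }r<0,\text{ if }s\notin\N.\label{iii}
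\end{align}
\end{prop}

\begin{proof}
First let $\rho>0$. The Schwartz function $\psi:=I^{-s}\phi$ vanishes near $(-\infty,0]$, and $F=I_*^{-s}\psi$. Hence $I_*^{j+\sigma}F=(\rho-\partial_t)^{m-j}\psi$. Evaluating at $0$ gives \eqref{i}.

The case $j=m$ says that $\psi(q)=\int Y_s(t-q)F(t)\,dt$. We insert this into
\[
\phi(r)=\int_0^\infty Y_s(r-q)\psi(q)\,dq\quad(r>0),\qquad F(r)=\int_0^\infty Y_{-s}(q-r)\psi(q)\,dq\quad(r<0).
\]
The first identity becomes \eqref{ii}. The second becomes \eqref{iii}, because
\[
\int_0^tY_s(t-q)Y_{-s}(q-r)\,dq=\frac{e^{-\rho(t-r)}}{\Gamma(s)\Gamma(-s)}\bigg[\frac{-1}{s(t-r)}\Big(\frac{t-q}{q-r}\Big)^s\bigg]_{q=0}^{q=t}=-\Gamma^\rho(t,r).
\]

The case $\rho=0$ follows by dominated convergence as $\rho\to0^+$. Indeed, $L_\rho\phi\to L_0\phi$ pointwise, and $|L_\rho\phi|\le C\omega$ for $\rho\le1$ by \eqref{wave} and \eqref{bd} with $N=2$. The three kernels are dominated by their values at $\rho=0$, and these are integrable against $\omega(t)\,dt$. For $G^0$, the inequality $\omega(t)\le\omega(t-q)$ for $0\le q\le t$ gives $\int_0^\infty G^0(t,r)\omega(t)\,dt\le Cr^s$.
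\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:uniq}
Let $u$ be measurable and vanish outside $\Rp$. Suppose that $\mu(t):=\int|u(t,x')|\,dx'$ is locally bounded in $(0,\infty)$ and that
\[
\mu(t)=o(t^{s-1})\ \text{ as }t\to0^+,\qquad \mu(t)=o(t^s)\ \text{ as }t\to\infty .
\]
If $\Ds u=0$ in $\Rp$ in the sense of distributions, then $u=0$ almost everywhere.
\end{prop}

\begin{proof}
The hypotheses give $u\in\cX$. Fix $\xi$ and put $\rho:=|\xi|$ and $v:=\hat u(\cdot,\xi)$, so that $|v|\le\mu$. Let $p:=0$ if $\rho>0$, and let $p\geq3s$ be an integer if $\rho=0$.

For $\psi\in C_c^\infty(0,\infty)$, the function $\phi:=I^{s-p}\psi$ belongs to $\cT$. Indeed, its derivatives decay exponentially if $\rho>0$ and are $O(t^{s-p-1})$ if $\rho=0$. Comparing Fourier transforms, we find $L_\rho\phi=I_*^{-s}\psi^{(p)}$. Lemma \ref{lem:red} now gives
\[
0=\int v\,I_*^{-s}\psi^{(p)}\,dt=(-1)^p\langle I^{-s-p}v,\psi\rangle .
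\]
Thus $I^{-s-p}v$ vanishes on $(0,\infty)$. It also vanishes on $(-\infty,0)$, since $v$ does. Being supported at the origin, it is a finite linear combination of the distributions $Y_{-j}=(\rho+\partial_t)^jY_0$, $j\geq0$. Applying $I^{s+p}$, we obtain a finite sum
\[
v(t)=e^{-\rho t}\sum_{j\geq0}c_j\,t^{s+p-1-j}\qquad\text{for almost every }t>0 .
\]
The condition at $0$ rules out the exponents $\le s-1$. If $\rho>0$ there are no others. If $\rho=0$ the others are $\geq s$, and the condition at infinity rules them out. So $\hat u(\cdot,\xi)=0$ almost everywhere for each $\xi$, and the claim follows from Fubini's theorem and the injectivity of the Fourier transform.
\end{proof}

The proposition applies, in particular, under the bound \eqref{decay}, which implies $\mu(t)\le Ct^s/(1+t)$. This proves the uniqueness statements in Theorems \ref{thm:P} and \ref{thm:G}.

\section{Explicit kernels}\label{sec:ker}

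\subsection{The nonlocal Poisson kernel}

\begin{proof}[Proof of Theorem \ref{thm:P}]
We have $u-g=(x_1)_+^sH$ with $H$ smooth in a neighborhood of $\overline{\Rp}$, which gives the stated regularity. For $x\in\Rp$ and $y$ in the support of $g$, the distance $|x-y|$ is comparable to $1+|x|$, and $-y_1$ is comparable to $1$. Since $\sin\pi s$ has the sign of $(-1)^m$, both bounds follow, and so does $u\in\cX$. By \eqref{P},
\[
\hat u(t,\xi)=\int_{-\infty}^0\Gamma^{|\xi|}(t,r)\,\hat g(r,\xi)\,dr\quad(t>0),\qquad \hat u(t,\xi)=\hat g(t,\xi)\quad(t<0).
\]
Multiplying \eqref{iii} by $\hat g(r,\xi)$ and integrating in $r$, we get \eqref{weak1} with $f=0$. Lemma \ref{lem:red} completes the proof.
\end{proof}

\subsection{The Green function}\label{sec:G}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Let $0\le\eps<\min\{s,\frac12\}$. Since $(1+v)^{-N/2}\le v^{-\eps}$,
\[
0\le G_s(x,y)\le C(x_1y_1)^{s-\eps}|x-y|^{2\eps-N}\qquad\text{for }x,y\in\Rp.
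\]
Taking $\eps>0$ shows that $u$ is continuous in $\Rp$. Taking $\eps=0$ for $x$ away from the support of $f$ then gives \eqref{decay}. In particular $u\in\cX$.

The substitution $|x-y|^2v=4(x_1-q)(y_1-q)$ turns $|x-y|^2(1+v)$ into $(x_1+y_1-2q)^2+|x'-y'|^2$. It yields
\[
G_s(x,y)=\frac1{\Gamma(s)^2}\int_0^{\min\{x_1,y_1\}}(x_1-q)^{s-1}(y_1-q)^{s-1}P_{x_1+y_1-2q}(x'-y')\,dq .
\]
By \eqref{P}, therefore, $\hat u(t,\xi)=\int_0^\infty G^{|\xi|}(t,r)\hat f(r,\xi)\,dr$ for $t>0$. Now \eqref{ii} gives \eqref{weak1}, and hence \eqref{weak}.

It remains to apply the usual interior regularity argument. Let $\chi\in C_c^\infty(\R^N)$ be even and equal to $1$ near $0$, and let $Q$ be the Fourier multiplier with symbol $(1-\chi(\zeta))|\zeta|^{-2s}$. As a symbol of order $-2s$, it maps the H\"older--Zygmund space $C_*^\beta(\R^N)$ into $C_*^{2s+\beta}(\R^N)$ \cite[Chapter 13, Section 8]{T}, and its kernel is smooth and rapidly decreasing away from the origin. By \eqref{bd}, $\Ds u$ is a tempered distribution, and
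\[
u=\chi(D)u+Qf+Q(\Ds u-f).
\]
The first term is smooth. The second is in $C^{2s+\beta}$, since $2s+\beta\notin\N$. The third is smooth in $\Rp$, where $\Ds u-f$ vanishes.
\end{proof}

\subsection{Boundary Poisson kernels}\label{sec:E}

Fix $k\in\{0,\dots,m\}$, let $l:=m-k$, and let $\ell$ be the least even integer $\geq l$. For $t>0$ and $z\in\R^{N-1}$ put
\[
K(t,z):=t^{1-\sigma}E_{k,s}((t,z),0)=t^{m+1}\frac{(-\partial_t)^l}{l!}\frac{P_t(z)}{t}.
\]
By \eqref{E}, $K$ is a linear combination of terms $t^{k+1+n}(t^2+|z|^2)^{-(N+n)/2}$ with even $n\geq\ell$. The operator $t\partial_t$ preserves the span of such terms, so
\begin{equation}\label{Kbd}
|\partial_t^jK(t,z)|\le C\frac{t^{k+1+\ell-j}}{(t+|z|)^{N+\ell}}\qquad\text{for }j=0,\dots,m.
\end{equation}
By \eqref{P} and the Leibniz rule,
\begin{equation}\label{Khat}
\hat K(t,\xi)=t^{m+1}\frac{(-\partial_t)^l}{l!}\frac{e^{-t|\xi|}}{t}=t^ke^{-t|\xi|}\sum_{j=0}^l\frac{(t|\xi|)^j}{j!},
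\end{equation}
which is \eqref{key}. For fixed $t$, the moments of $K$ up to order $l$ exist by \eqref{Kbd}, and $\hat K(t,\xi)=t^k+O(|\xi|^{l+1})$ as $\xi\to0$. Consequently,
\begin{equation}\label{mom}
\int_{\R^{N-1}}K(t,z)\,T(z)\,dz=t^k\,T(0)\qquad\text{for every polynomial $T$ of degree at most $l$.}
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $\beta\in(0,1]$, $h\in C_c^{m+\beta}(\R^{N-1})$, and $w(t,x'):=\int K(t,z)h(x'+z)\,dz$. Then
\[
\big|\partial_t^j\big[w(t,x')-t^kh(x')\big]\big|\le C\,\frac{t^{m-j}\theta(t)}{1+|x'|^N}\qquad\text{for }0<t<1,\quad j=0,\dots,m.
\]
\end{lemma}

\begin{proof}
For $N=1$ the left side is zero by \eqref{mom}, so let $N\geq2$. If $|x'|$ is large, then $h(x')=0$ and $|z|\geq|x'|/2$ on the support of $h(x'+\cdot)$. In that case \eqref{Kbd} gives the bound $Ct^{m+1-j}|x'|^{-N}$. It thus suffices to prove the bound $Ct^{m-j}\theta(t)$, uniformly in $x'$.

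Let $R(z)$ be the difference between $h(x'+z)$ and its Taylor polynomial of degree $l$ at $z=0$. Then $|R(z)|\le C\min\{|z|^{l+\beta},|z|^l\}$. By \eqref{mom}, $w(t,x')-t^kh(x')=\int K(t,z)R(z)\,dz$, and \eqref{Kbd} gives
\[
\big|\partial_t^j\big[w(t,x')-t^kh(x')\big]\big|\le Ct^{k+1+\ell-j}J,\qquad J:=\int_{\R^{N-1}}\frac{|R(z)|}{(t+|z|)^{N+\ell}}\,dz .
\]
If $\beta<1$ or $l$ is odd, then $l+\beta<\ell+1$, and scaling gives $J\le Ct^{l+\beta-\ell-1}$. The resulting bound is $Ct^{m-j+\beta}$, as required.

There remains the endpoint case $\beta=1$ with $l=\ell$ even, in which the prefactor of $J$ is $Ct^{m+1-j}$. Here $J\le C\log(2/t)$. This suffices when $k=0$, since then $m=l$ is even. When $k\geq1$, we have $h\in C_c^{l+2}$. Since $K$ is even in $z$, we may replace $R$ by its even part. This removes the Taylor terms of degree $l+1$, so that $|R(z)|\le C\min\{|z|^{l+2},|z|^l\}$ and $J\le C$.
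\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
\emph{The equation.} The $k$-th summand of $u$ equals $x_1^{\sigma-1}w(x)$ in $\Rp$, with $w$ as in Lemma \ref{lem:taylor} for $h=h_k$. It is smooth there. By \eqref{Kbd}, its $L^1$ norm on $\{x_1=t\}$ is at most $Ct^{k+\sigma-1}$, so $u\in\cX$. By \eqref{Khat}, $\hat u(t,\xi)$ is, for each $\xi$, a linear combination of the functions $t_+^{j+\sigma-1}e^{-t|\xi|}$, $j=0,\dots,m$. Hence $\Ds u=0$ in $\Rp$, by \eqref{i} and Lemma \ref{lem:red}.

\emph{Traces and estimates.} Summing Lemma \ref{lem:taylor} over $k$ gives
\[
\Big|\partial_1^j\Big[x_1^{1-\sigma}u(x)-\sum_{k=0}^mx_1^kh_k(x')\Big]\Big|\le C\,\frac{x_1^{m-j}\theta(x_1)}{1+|x'|^N}\qquad\text{for }0<x_1<1,\quad j=0,\dots,m.
\]
Letting $x_1\to0^+$ yields $D^{j+\sigma-1}u=h_j$, and the case $j=m$ is the first line of \eqref{est}. For the second line, note that $|E_{k,s}(x,y)|\le Cx_1^{k+\sigma}|x-y|^{-N}$ by \eqref{Kbd}, and that $|x-y|$ is comparable to $1+|x|$ when $x_1\geq1$ and $y$ lies in the support of $h_k$.

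\emph{Uniqueness.} Let $\tilde u$ also satisfy \eqref{bvp} and \eqref{est}, and put $W:=x_1^{1-\sigma}(u-\tilde u)$. For $j\le m$, the derivatives $\partial_1^jW$ tend to zero as $x_1\to0^+$. Moreover, $|\partial_1^mW|\le Cx_1^{\beta/2}/(1+|x'|^N)$ for $0<x_1<1$. Integrating $m$ times in $x_1$, and then in $x'$, we obtain
\[
\int|(u-\tilde u)(t,x')|\,dx'\le Ct^{s-1+\beta/2}\qquad\text{for }0<t<1.
\]
For $t\geq1$ the same integral is at most $Ct^{s-1}$, by \eqref{est}. Proposition \ref{prop:uniq} and continuity give $u=\tilde u$.
\end{proof}

\begin{remark}\label{rem:log}
The logarithm in $\theta$ cannot be removed or improved. Let $N\geq2$, let $m$ be even, and take $h_1=\dots=h_m=0$ and $h_0(z):=|z|^{m+1}\chi(z)$, where $0\le\chi\in C_c^\infty(\R^{N-1})$ equals $1$ near $0$. The derivatives of order $m$ of $h_0$ are Lipschitz, so these data are admissible for $\beta=1$. With $W(t):=t^{1-\sigma}u(t,0)$, formula \eqref{E} gives
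\[
\frac{W(t)}{t^{m+1}}=\sum_{i=0}^{m/2}\alpha_{m,i}\int_{\R^{N-1}}\frac{t^{m-2i}|z|^{m+1}\chi(z)}{(t^2+|z|^2)^{N/2+m-i}}\,dz .
\]
The integrals with $i<m/2$ are bounded, by scaling. The one with $i=m/2$ is comparable to $\log(1/t)$ for small $t$, and $\alpha_{m,m/2}\neq0$. Hence $|W(t)|\geq C^{-1}t^{m+1}\log(1/t)$ for small $t$. On the other hand, all traces of $u$ vanish at $x'=0$, so a bound $W^{(m)}(t)=o(t\log(1/t))$ would imply $W(t)=o(t^{m+1}\log(1/t))$. For $s=1$ this is the familiar fact that the harmonic extension of a Lipschitz function need not be Lipschitz.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADFJS} N. Abatangelo, S. Dipierro, M.M. Fall, S. Jarohs, and A. Salda\~na, \emph{Positive powers of the Laplacian in the half-space under Dirichlet boundary conditions}, Discrete Contin. Dyn. Syst. 39 (2019), 1205--1235; arXiv:1806.05128.

\bibitem{AJSa} N. Abatangelo, S. Jarohs, and A. Salda\~na, \emph{Green function and Martin kernel for higher-order fractional Laplacians in balls}, Nonlinear Anal. 175 (2018), 173--190.

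\bibitem{AJSb} N. Abatangelo, S. Jarohs, and A. Salda\~na, \emph{Integral representation of solutions to higher-order fractional Dirichlet problems on balls}, Commun. Contemp. Math. 20 (2018), no. 8; arXiv:1707.03603.

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{B} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BMR} T. Byczkowski, J. Ma{\l}ecki, and M. Ryznar, \emph{Bessel potentials, hitting distributions and Green functions}, Trans. Amer. Math. Soc. 361 (2009), 4871--4900; arXiv:math/0612176.

\bibitem{DG} S. Dipierro and H.-C. Grunau, \emph{Boggio's formula for fractional polyharmonic Dirichlet problems}, Ann. Mat. Pura Appl. 196 (2017), 1327--1344.

\bibitem{E77} J. Edenhofer, \emph{Eine Integraldarstellung der L\"osung der Dirichletschen Aufgabe bei der Polypotentialgleichung im Falle eines Halbraumes}, Z. Angew. Math. Mech. 57 (1977).

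\bibitem{Es} G.I. Eskin, \emph{Boundary Value Problems for Elliptic Pseudodifferential Equations}, American Mathematical Society, 1981.

\bibitem{G14} G. Grubb, \emph{Local and nonlocal boundary conditions for $\mu$-transmission and fractional elliptic pseudodifferential operators}, Anal. PDE 7 (2014), 1649--1682.

\bibitem{G15} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015), 478--528.

\bibitem{G22} G. Grubb, \emph{Fourier methods for fractional-order operators}, arXiv:2208.07175.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{R} B.S. Rubin, \emph{Riesz potentials and operators of Riemann--Liouville type in a half space}, Dokl. Akad. Nauk SSSR 279 (1984), 30--34.

\bibitem{T} M.E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

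\end{thebibliography}

\end{document}
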